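\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{0mm}{0.7\baselineskip}{-0.6em}{\normalfont\bfseries\boldmath}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\newtheorem*{brown}{Brown's criterion}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\fl}{\mathit{fl}}
\DeclareMathOperator{\pei}{pei}
\DeclareMathOperator{\pet}{pet}

\begin{document}

\begin{center}
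{\Large\bfseries The finiteness length of groups of piecewise isometric\\[1mm] permutations of lattice points: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
{\small\noindent\textbf{Summary.}
Let $S\subseteq\Z^N$ be an orthohedral set of rank $n\ge1$ and height $h$. Bieri and Sach proved that the group $\pei(S)$ of its piecewise isometric permutations has finiteness length at least $h-1$. They also proved that the group $\pet(S)$ of piecewise translations has finiteness length exactly $h-1$ when $S$ is a stack of parallel orthants. We obtain both theorems from a single argument, which needs no diagonal subgroups and does not assume the case of Houghton's groups. The idea is to move every facet of every orthant independently. The argument also gives the exact finiteness length of $\pei(S)$, which is $nh-1$.\par}

\bigskip\bigskip
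\noindent{\LARGE\bfseries I\quad Introduction}

\section{Generalities and main result}

\subsection{The groups.}
Put $\N=\{0,1,2,\dots\}$. An \emph{orthant of rank $n$} in $\Z^N$ is a set $L=p+\N u_1+\dots+\N u_n$, whose \emph{directions} $u_i$ are pairwise orthogonal unit vectors of $\Z^N$. Omitting some of the directions gives a \emph{face} of $L$, and omitting exactly one gives a \emph{facet}. A finite disjoint union $S$ of orthants is called \emph{orthohedral}. Its \emph{rank} is the largest rank of these orthants, and its \emph{height} $h(S)$ is the number of those which have that rank. A \emph{stack} is a disjoint union of translates of one orthant, such as $\N^n\times\{1,\dots,h\}$.

Let $\Gamma$ be either the group of all isometries of $\Z^N$ or its translation subgroup. An \emph{embedding} $A\to B$ of orthohedral sets is an injection which agrees with an element of $\Gamma$ on each member of some finite partition of $A$ into orthants. An \emph{isomorphism} is a bijective embedding. The isomorphisms $S\to S$ form a group $G(S)$, called $\pei(S)$ for the first choice of $\Gamma$ and $\pet(S)$ for the second. Maps are written on the left.

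\subsection{The finiteness length.}
A group $H$ is of type $F_m$ if it has a classifying space with finite $m$-skeleton, and $\fl(H)$ is the supremum of all such $m$. Type $F_m$ implies its homological analogue $FP_m$. Each property holds for a subgroup of finite index if and only if it holds for the whole group. Besides these facts and elementary homotopy theory, we quote only the following case of \cite[Theorems 2.2 and 3.2]{Br87}.

\begin{brown}
Let $d\ge1$. Let $H$ act on a contractible CW-complex $X$, permuting the cells, with all cell stabilizers of type $F_d$. Let $X$ be the union of an increasing sequence of invariant subcomplexes $X_k$, each with finitely many orbits of cells.
\begin{enumerate}
\item[\rm(a)] If $X_k$ is $(d-2)$-connected for all large $k$, then $H$ is of type $F_{d-1}$.
\item[\rm(b)] If $H$ is of type $FP_d$, then for every $k$ there is $l\ge k$ such that $\widetilde H_{d-1}(X_k)\to\widetilde H_{d-1}(X_l)$ is zero.
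\end{enumerate}
\end{brown}

\subsection{The results.}
The main results of Bieri and Sach \cite{BS16} are the following.

\begin{thmA}
For an orthohedral set $S$, the isomorphism class of $\pei(S)$ depends only on the rank and the height of $S$, and $\fl(\pei(S))\ge h(S)-1$.
\end{thmA}

\begin{thmB}
For a stack $S$ of $h$ orthants of rank $n\ge1$ one has $\fl(\pet(S))=h-1$.
\end{thmB}

We deduce them from one statement, which is better suited to induction. The \emph{type} of an orthant is its $\Gamma$-orbit. Call $S$ \emph{pure} if it is a disjoint union of $h\ge1$ orthants of the same rank $n\ge 1$. Sort the $nh$ facets of these orthants by type, and let $d(S)$ be the size of the smallest class.

\begin{thmC}
If $S$ is pure and $d=d(S)$, then $G(S)$ is of type $F_{d-1}$ and not of type $FP_d$.
\end{thmC}

In the pet-case the facets of a stack fall into $n$ classes of size $h$, so Theorem B is a special case. In the pei-case every orthohedral set of rank $n$ and height $h$ is isomorphic to $\N^n\times\{1,\dots,h\}$ (Corollary \ref{normal}), and all its facets have the same type. Since the group is finite when $n=0$, we get Theorem A, and more precisely:

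\begin{cor}
If $S$ is orthohedral of rank $n\ge1$, then $\fl(\pei(S))=n\,h(S)-1$. In particular, $\fl(\pei(\Z^n))=n2^n-1$.
\end{cor}

The exact value of $\fl(\pei(\Z^n))$ is posed as an open problem in \cite[\S1.3]{BS22}, the expanded version of \cite{BS16}.

\subsection{Remark on earlier work.}
For $n=1$, Theorem C is Brown's theorem on Houghton's groups \cite{Br87}, and the use of a monoid of injections is his idea. Our cube complex extends the one that Lee \cite{Le12} studied in that case, and we filter it in the manner of Bestvina and Brady \cite{BB97}. Stacks of quadrants were treated by Sach \cite{Sa92}. From \cite{BS16} we take the elementary facts of Section 2, which are proved again here. We also take from there the plan of inducting on the rank, using only injections with large complement so that the stabilizers have good finiteness properties. Work on finiteness properties for other Euclidean tessellations is announced in \cite{BFS26}.

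Bieri and Sach move each orthant along its diagonal. For Theorem A they pass to a diagonal subgroup, and they analyse links in an order complex by means of greatest lower bounds, the nerve theorem and an induction on coloured graphs. For Theorem B they run this programme a second time, with stacks of skeletons of orthants and ``super-diagonal'' injections. Brown's theorem on Houghton's groups starts both inductions and supplies the upper bound.

None of these steps is needed here. Once all facets move independently, a subgroup of finite index in $G(S)$ acts, and the stabilizers are again groups of pure sets for either choice of $\Gamma$. The induction starts from finite groups. The links need no longer be simplicial complexes, but one explicit homotopy (Lemma \ref{spare}) controls them. We combine it with the familiar construction of a cone from fillings of bounded size, known in the theory of expanders as Gromov's cone method; see \cite{Gr10} and \cite[\S4]{KO}. The upper bound comes from retracting the stages of the same complex onto a sphere.

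\bigskip\bigskip
\noindent{\LARGE\bfseries II\quad The proof}

\section{Orthohedral sets}

\subsection{Normal forms.}
Cut $\Z$ into the points of $[-k,k]$ and two half-lines. The products of these pieces partition $\Z^N$ into orthants, and any given orthant is a union of them when $k$ is large. So orthohedral sets are closed under Boolean operations. It follows that embeddings can be composed, restricted, inverted on their images, and glued when their domains and their images are disjoint. An isometry between two orthants of $\Z^N$ extends to $\Z^N$, so nothing changes when we enlarge $N$.

In a finite partition of an orthant $L$ into orthants, exactly one piece has the rank of $L$, and it is a translate of $L$. Indeed, the directions of a suborthant are among those of $L$. Hence suborthants of full rank are translates of $L$, and any two of them meet. Finitely many suborthants of smaller rank miss the points far out on the diagonal of $L$.

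Let $Y$ be a type of rank $m$, and let $A$ have rank at most $m$. We write $\nu_Y(A)$ for the number of orthants of type $Y$ in a finite partition of $A$ into orthants. By the preceding paragraph it is unchanged under refinement, so it does not depend on the partition. It is additive on disjoint unions and invariant under isomorphisms.

\begin{lemma}\label{absorb}
If the orthant $F$ has the type of a proper face of the orthant $L$, then $L\sqcup F\cong L$.
\end{lemma}

\begin{proof}
Let $F'$ be that face, and let $u$ be a direction of $L$ which is not a direction of $F'$. Translate $F'+\N u$ by $u$, map $F$ onto $F'$, and fix the rest of $L$.
\end{proof}

In the pei-case the type of an orthant is determined by its rank. So all orthants of smaller rank can be absorbed, and we get

\begin{corollary}\label{normal}
In the pei-case, an orthohedral set of rank $n$ and height $h$ is isomorphic to $\N^n\times\{1,\dots,h\}$.\qed
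\end{corollary}

\subsection{Moving the facets.}
From now on $S$ is pure of rank $n$, and $d=d(S)$. Let $J$ be the set of the $nh$ facets, $\Y$ the set of their types, and $J_Y\subseteq J$ the set of facets of type $Y$. Thus $d=\min_{Y\in\Y}|J_Y|$. We order $\Z^J$ coordinatewise, and write $e_I\in\Z^J$ for the indicator vector of $I\subseteq J$.

Translate the $h$ orthants into different hyperplanes $\Z^N\times\{i\}$ of $\Z^{N+1}$, so that their affine spans are disjoint. The lattice points in the span of one of them, $L$, have $n$ integer coordinates $x_j$, one for each facet $j$ of $L$. Here $L$ is given by the inequalities $x_j\ge0$, and the facet $j$ lies in $\{x_j=0\}$. For $a\in\Z^J$ let $\tau_a$ be the map which adds $a_j$ to $x_j$, on all spans at once. Put
\[
S_a=\tau_a(S),\qquad w_Y(a)=\sum_{j\in J_Y}a_j\quad(Y\in\Y).
\]
Raising $a_j$ by $1$ removes from $S_a$ one translate of the facet $j$. Hence
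\begin{equation}\label{count}
\nu_Y(S_a-S_b)=w_Y(b-a)\qquad\text{for }a\le b.
\end{equation}

Call an orthohedral set \emph{thin} if it has rank less than $n$ and lies in some $S_a$. Every orthant in a thin set has the type of a face of some facet $j\in J$. So Lemma \ref{absorb} gives

\begin{lemma}\label{thin}
A thin set $A$ with $\nu_Y(A)\ge1$ for all $Y\in\Y$ is isomorphic to the disjoint union, over all $Y\in\Y$, of $\nu_Y(A)$ orthants of type $Y$. In particular, $A$ embeds in every thin set $B$ with $\nu_Y(B)\ge\nu_Y(A)$ for all $Y$.\qed
\end{lemma}

\subsection{A monoid of embeddings.}
Let $M$ be the monoid of all embeddings $f:S\to S$ which agree with some $\tau_a$ on some $S_b$, $b\ge0$. The vector $a=a(f)$ is unique, and it is additive under composition. We put $w_Y(f)=w_Y(a(f))$ and $A_f=S-f(S)$. For $b\ge0$ the restriction $t_b=\tau_b|_S$ lies in $M$. The group $G_0=G(S)\cap M$ acts on $M$ by left multiplication.

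\begin{lemma}\label{monoid}
\begin{enumerate}
\item[\rm(i)] $G_0$ has finite index in $G(S)$.
\item[\rm(ii)] For $f\in M$ the set $A_f$ is thin, and $\nu_Y(A_f)=w_Y(f)$. These numbers are constant on $G_0$-orbits.
\item[\rm(iii)] If $w_Y(f)=w_Y(f')\ge1$ for all $Y$, then $f'\in G_0f$. The stabilizer of $f$ is isomorphic to $G(A_f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g\in G(S)$. Each of the $h$ orthants $L$ contains a translate of itself on which $g$ is an isometry. The image of this translate is a translate of one of the $h$ orthants, $L'$, and lies in $L'$. So $g$ matches the facets of $L$ with those of $L'$. This defines an action of $G(S)$ on the finite set $J$, and its kernel is $G_0$.

(ii) If $f=\tau_a$ on $S_b$, then $S-S_{a+b}=A_f\sqcup f(S-S_b)$. So $A_f$ is thin, and \eqref{count} gives $\nu_Y(A_f)=w_Y(a+b)-w_Y(b)=w_Y(a)$. For $g\in G_0$ we have $A_{gf}=g(A_f)\cong A_f$.

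(iii) By (ii) and Lemma \ref{thin} there is an isomorphism $A_f\to A_{f'}$. Gluing it to $f'f^{-1}:f(S)\to f'(S)$ gives $g\in G_0$ with $gf=f'$. An element of $G(S)$ fixes $f$ if and only if it fixes $f(S)$ pointwise, and every such element lies in $G_0$.
\end{proof}

\section{The collar complex}

\subsection{Collars.}
For $I\subseteq J$ we define the \emph{collar} $C_I=S_{-e_I}-S$. It is the set gained by moving each facet in $I$ one step outwards. For example, the collar $C_J$ of a quadrant consists of two rays and the corner point $(-1,-1)$. Collars are thin, and
\begin{equation}\label{collar}
C_I\cap C_{I'}=C_{I\cap I'},\qquad C_\emptyset=\emptyset,\qquad \nu_Y(C_I)=|I\cap J_Y|.
\end{equation}

Fix a non-empty family of subsets of $J$, called \emph{admissible}, which is closed under taking subsets. Assume that there is a type $Y_0\in\Y$ such that
\begin{equation}\label{adm}
I\cup J_{Y_0}\text{ is admissible whenever $I$ is admissible.}
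\end{equation}
For a thin set $A$ let $\Lambda(A)$ be the following cell complex. It has one simplex, with vertices indexed by $I$, for each embedding $\varphi:C_I\to A$ with $I$ admissible and non-empty. The face of $\varphi$ indexed by $I'\subseteq I$ is $\varphi|_{C_{I'}}$. We describe a point of the simplex $\varphi$ by homogeneous coordinates: a non-zero vector $y\in[0,\infty)^J$ supported in $I$, taken up to positive multiples. If $B\subseteq A$ is orthohedral, then $\Lambda(B)$ is a subcomplex of $\Lambda(A)$.

\subsection{Connectivity.}
One spare copy of $C_J$ suffices to contract all spheres of dimension at most $d-2$.

\begin{lemma}\label{spare}
Let $B\subseteq A$ be thin, and let $\psi:C_J\to A-B$ be an embedding. Then the inclusion of the $(d-2)$-skeleton of $\Lambda(B)$ into $\Lambda(B\cup\psi(C_J))$ is null-homotopic.
\end{lemma}

\begin{proof}
Let $\varphi:C_I\to B$ be a simplex. Consider non-zero vectors $z\in\R^J$ whose positive entries are indexed by a set $P\subseteq I$ and whose negative entries are indexed by a subset of $J_{Y_0}$. The support $Q$ of $z$ is admissible by \eqref{adm}. Let $\langle\varphi,z\rangle$ be the point with coordinates $(|z_j|)_j$ in the simplex
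\begin{equation}\label{mix}
\varphi|_{C_P}\ \cup\ \psi|_{C_Q-C_P}\ :\ C_Q\longrightarrow B\cup\psi(C_J).
\end{equation}
By \eqref{collar}, restricting \eqref{mix} to $C_{Q'}$, for $Q'\subseteq Q$, gives the same formula with $P\cap Q'$ and $Q'$ in place of $P$ and $Q$. So $\langle\varphi,z\rangle$ is continuous in $z$, also where entries vanish or change sign.

Now let $|I|\le d-1$. Let $y$ be a point of $\varphi$, scaled so that $\sum_j y_j=1$. For $0\le s\le1$ put
\[
z_j(s)=y_j-s\quad(j\in J_{Y_0}),\qquad z_j(s)=(1-s)\,y_j\quad(j\notin J_{Y_0}).
\]
Since $|J_{Y_0}|\ge d$, there is $j\in J_{Y_0}-I$, and for this index $z_j(s)=-s$. As $z(0)=y$, the vector $z(s)$ is never zero. Its positive entries lie in the support of $y$, so the paths $\langle\varphi,z(s)\rangle$ agree on common faces of simplices. They define a homotopy from the inclusion to a map into the single closed simplex $\psi|_{C_{J_{Y_0}}}$.
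\end{proof}

We define an increasing sequence of constants by
\[
c_{-1}=|J|,\qquad c_p=(p+1)\,c_{p-1}+2|J|\quad(p\ge0),
\]
and we put $r=c_{d-1}$. Note that $r\ge3|J|>d$.

\begin{proposition}\label{conn}
If $A$ is thin and $\nu_Y(A)\ge r$ for all $Y\in\Y$, then $\Lambda(A)$ is $(d-2)$-connected.
\end{proposition}

\begin{proof}
Write $\nu=\sum_Y\nu_Y$. It suffices to extend the inclusion of the $(d-2)$-skeleton over the cone on that skeleton. We proceed by induction on dimension. The cone on a $p$-simplex $\sigma$ will be mapped into $\Lambda(B_\sigma)$, for an orthohedral set $B_\sigma\subseteq A$ with $\nu(B_\sigma)\le c_p$.

The apex is the cone on the empty simplex. Let $B_\emptyset\subseteq A$ be an embedded copy of $C_J$, which exists by Lemma \ref{thin}, and send the apex to any point of $\Lambda(B_\emptyset)$.

Let $\sigma$ be a $p$-simplex, $0\le p\le d-2$. Let $B$ be the union of the image of the embedding $\sigma$ with the sets $B_\rho$, where $\rho$ runs through the $p+1$ faces of $\sigma$ of codimension one. The boundary of the cone on $\sigma$ is a $p$-sphere, and it has already been mapped into $\Lambda(B)$. We have
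\[
\nu(B)\le|J|+(p+1)c_{p-1}=c_p-|J|\le r-|J|.
\]
So $\nu_Y(A-B)\ge|J|$ for all $Y$, and Lemma \ref{thin} gives an embedding $\psi:C_J\to A-B$. Put $B_\sigma=B\cup\psi(C_J)$; then $\nu(B_\sigma)\le c_p$. By cellular approximation and Lemma \ref{spare}, the map on the sphere extends to a map of the cone on $\sigma$ into $\Lambda(B_\sigma)$.
\end{proof}

\section{The lower bound for the finiteness length}

In this section we prove, by induction on the rank $n$:

\begin{theorem}\label{lower}
If $S$ is pure, then $G(S)$ is of type $F_{d(S)-1}$.
\end{theorem}

\subsection{The cube complex.}
Let $M_r$ be the set of all $f\in M$ with $w_Y(f)\ge r$ for all $Y\in\Y$. Put
\[
X=\big(M_r\times[0,\infty)^J\big)\big/\sim,\qquad (ft_b,\,x)\sim(f,\,b+x)\quad\text{for }b\in\N^J.
\]
Every point $[f,x]$ has a unique representative with $x\in[0,1)^J$. So $X$ is a cell complex with one cube $(f,I)$, the image of $\{f\}\times[0,1]^I$, for each $f\in M_r$ and $I\subseteq J$. This cube has \emph{bottom} vertex $f$ and \emph{top} vertex $ft_{e_I}$. The group $G_0$ acts by $g[f,x]=[gf,x]$. We extend $a$ to a continuous map $X\to\R^J$ by $a[f,x]=a(f)+x$. This map shows that each set $\{f\}\times[0,\infty)^J$ embeds in $X$.

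\begin{lemma}\label{contr}
$X$ is contractible.
\end{lemma}

\begin{proof}
A compact subset of $X$ lies in the image of $\{f_1,\dots,f_q\}\times[0,\infty)^J$ for suitable $f_i$. If all entries of $b\in\N^J$ are large, then $f_it_b=t_{a(f_i)+b}$ and $a(f_i)+b\ge re_J$ for all $i$. The homotopy $[f,x]\mapsto[f,x+sb]$, $0\le s\le1$, then carries the compact set into the contractible set $\{t_{re_J}\}\times[0,\infty)^J$. So all homotopy groups of $X$ vanish.
\end{proof}

\subsection{Stabilizers and cocompact subcomplexes.}
The \emph{level} of a vertex $f$ is $\sum_Yw_Y(f)$. Let $X_k$ be the union of the cubes whose top vertex has level at most $k$. By Lemma \ref{monoid}(ii) it is a $G_0$-invariant subcomplex.

\begin{lemma}\label{stab}
Each $X_k$ has finitely many $G_0$-orbits of cubes, and all cube stabilizers are of type $F_d$.
\end{lemma}

\begin{proof}
By Lemma \ref{monoid}(iii), the orbit of $(f,I)$ is determined by $I$ and the numbers $w_Y(f)$. In $X_k$ these numbers lie between $r$ and $k$.

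The stabilizer of $(f,I)$ is that of $f$, namely $G(A_f)$. If $n=1$, it is finite. If $n>1$, then by Lemmas \ref{thin} and \ref{monoid}(ii) the set $A_f$ is isomorphic to a pure set $T$ of rank $n-1$ in which every type that occurs does so at least $r$ times. Hence $d(T)\ge r>d$, and $G(T)$ is of type $F_d$ by induction.
\end{proof}

\subsection{The cubes below a vertex.}
Let $v$ be a vertex and $I\subseteq J$. The assignment $f\mapsto f\tau_{e_I}$ is a bijection from the set of all $f\in M$ with $ft_{e_I}=v$ to the set of embeddings
\[
S_{-e_I}=S\sqcup C_I\longrightarrow S
\]
which extend $v$. Such an extension has the form $v\cup\varphi$, for an arbitrary embedding $\varphi:C_I\to A_v$. Since $a(f)=a(v)-e_I$, the element $f$ lies in $M_r$ if and only if
\begin{equation}\label{admv}
|I\cap J_Y|\le w_Y(v)-r\qquad\text{for all }Y\in\Y.
\end{equation}
We take \eqref{admv} as the definition of admissibility at $v$. Then the cubes of positive dimension with top vertex $v$ correspond to the simplices of $\Lambda(A_v)$. Passing to a face which contains $v$ corresponds to restricting $\varphi$.

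Parametrize such a cube by $y\in[0,1]^I$, where the map $a$ takes the value $a(v)-y$. The faces which miss $v$ form the set $\{\max_jy_j=1\}$. Homogeneous coordinates identify this set with the simplex $\varphi$, and the cube is the cone on it with apex $v$. Therefore \emph{$X_{k+1}$ is obtained from $X_k$ by attaching, for each vertex $v$ of level $k+1$, the cone on $\Lambda(A_v)$ along a map $\Lambda(A_v)\to X_k$.}

\begin{lemma}\label{pair}
If $k\ge k_0:=r|\Y|+|J|$, then the pair $(X_{k+1},X_k)$ is $(d-1)$-connected.
\end{lemma}

\begin{proof}
Let $v$ have level $k+1$. Since $k_0=\sum_Y(r+|J_Y|)$, some type $Y_0$ satisfies $w_{Y_0}(v)\ge r+|J_{Y_0}|$. So the admissible sets at $v$ satisfy \eqref{adm}. Moreover $\nu_Y(A_v)=w_Y(v)\ge r$ for all $Y$. By Proposition \ref{conn}, every cone that we attach has a $(d-2)$-connected base.
\end{proof}

\subsection{The conclusion.}
Let $k\ge k_0$. By Lemma \ref{pair} the pair $(X,X_k)$ is $(d-1)$-connected. Since $X$ is contractible, $X_k$ is $(d-2)$-connected. By Lemma \ref{stab} and part (a) of Brown's criterion, $G_0$ is of type $F_{d-1}$. By Lemma \ref{monoid}(i) so is $G(S)$. This proves Theorem \ref{lower}, and with it Theorem A.\qed

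\section{The upper bound for the finiteness length}

\subsection{A retraction onto a sphere.}
The homotopy of Lemma \ref{spare} needed an unused index in $J_{Y_0}$. When all indices are used, the same construction produces an essential sphere.

\begin{lemma}\label{sphere}
$\widetilde H_{d-1}(X_k)\ne0$ for all $k\ge k_0$.
\end{lemma}

\begin{proof}
Choose $Y_0$ with $|J_{Y_0}|=d$, and write $D=J_{Y_0}$. Choose a vertex $v$ of level $k+1$ with $w_Y(v)=r$ for all $Y\ne Y_0$; a suitable $t_b$ will do. Then $D$ is admissible at $v$. Since $r\ge2|J|$, Lemma \ref{thin} gives embeddings $\varphi:C_D\to A_v$ and $\psi:C_J\to A_v$ with disjoint images. Let $\Sigma$ be the boundary of $[-1,1]^D$, a $(d-1)$-sphere. Composing the map $z\mapsto\langle\varphi,z\rangle$ of \eqref{mix} with the attaching map $\Lambda(A_v)\to X_k$ gives
\[
\iota:\Sigma\to X_k,\qquad\text{with}\quad a_j(\iota(z))=a_j(v)-|z_j|\quad(j\in D).
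\]
It suffices to find a continuous map $\theta:X_k\to\R^D-\{0\}$ with $\theta(\iota(z))=z$.

For a vertex $f$ put $f^*=f\tau_{a(v)-a(f)}$, an embedding of $S_{a(f)-a(v)}$ into $S$. Let $j\in D$ and suppose that $a_j(f)<a_j(v)$. Then $f^*$ is defined at all points of $C_{\{j\}}$ whose coordinates other than $x_j$ are large enough. Call $f$ \emph{$j$-positive} if $f^*=\varphi$ at all points of $C_{\{j\}}$ where those coordinates exceed some bound. Define
\[
\theta_j[f,x]=\pm\,|a_j(f)+x_j-a_j(v)|,
\]
with the sign $+$ exactly when $a_j(f)+x_j<a_j(v)$ and $f$ is $j$-positive. This is well defined on $X$, because $(ft_b)^*$ is a restriction of $f^*$. It is continuous on each set $\{f\}\times[0,\infty)^J$, hence on $X$. Put $\theta=(\theta_j)_{j\in D}$.

On $X_k$ we have $\sum_{j\in J}a_j\le k$, and $\sum_{j\in J_Y}a_j\ge r$ for every $Y$. By the choice of $v$ this gives $\sum_{j\in D}a_j<\sum_{j\in D}a_j(v)$. So $\theta$ has no zero on $X_k$.

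Finally, $\iota(z)$ lies in a cube whose bottom vertex $f$ has $f^*$ equal to the union of $v$ and the embedding \eqref{mix}. On $C_{\{j\}}$ this map equals $\varphi$ if $z_j>0$, and it equals $\psi$ if $z_j<0$. Since $\varphi$ and $\psi$ have disjoint images, $\theta_j(\iota(z))=z_j$.
\end{proof}

\subsection{The conclusion.}
By Lemma \ref{pair}, the map $\widetilde H_{d-1}(X_{k_0})\to\widetilde H_{d-1}(X_l)$ is surjective for every $l\ge k_0$. By Lemma \ref{sphere} it is not zero. Part (b) of Brown's criterion shows that $G_0$ is not of type $FP_d$, and so neither is $G(S)$. This completes the proof of Theorem C, and hence of Theorem B and the Corollary.\qed

\subsection{Application to stacks of skeletons.}
Let $1\le n\le m$. Let $S$ consist of $c$ disjoint translates of the union of all rank-$n$ faces of $\N^m$. Bieri and Sach \cite{BS16} showed that $\fl(\pet(S))$ lies between $c-1$ and $c(m-n+1)-1$. Their upper bound is the true value.

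\begin{corollary}
For this set $S$ one has $\fl(\pet(S))=c(m-n+1)-1$.
\end{corollary}

\begin{proof}
Partition each of the $c$ copies into orthants according to which coordinates are non-zero, and absorb those of rank less than $n$ by Lemma \ref{absorb}. The result is pure, with $c$ orthants for each $n$-element set of directions. Each $(n-1)$-element set of directions lies in $m-n+1$ of these sets, so $d=c(m-n+1)$.
\end{proof}

\begin{remark}
On the way to Theorem A, it is shown in \cite{BS16} that the diagonal subgroup of $\pei(S)$, for a stack $S$ of height $h$, has finiteness length $h-1$. We did not need this, but our argument gives it too. Let $J$ be the set of the $h$ orthants, regarded as a single class $J_Y$. Let $\tau_a$ translate the orthant $j$ by $a_j$ times the sum of its directions, and count orthants of rank $n-1$ in units of $n$. Then \eqref{count} and \eqref{collar} still hold, and $G_0$ is the diagonal subgroup. Sections 3--5 apply to $G_0$ with $d=h$: Lemma \ref{monoid}(i) is omitted, the stabilizers are covered by Theorem \ref{lower}, and ``$j$-positive'' now means that $f^*=\varphi$ on all of $C_{\{j\}}$.
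\end{remark}

\end{document}
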